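\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\tend}{\texttt{\$}}
\newcommand{\Probe}{\textsc{Probe}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Branch}{\textsc{Branch}}
\newcommand{\Msel}{\textsc{Msel}}
\newcommand{\Fold}{\textsc{Fold}}
\newcommand{\Window}{\textsc{Window}}
\newcommand{\Match}{\textsc{Match}}

\title{Suffix Multi-Selection with the Optimal Leading Constant,\\
for Arbitrary Suffix Sets and Online Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T[1,N]$ be a text whose symbols can only be compared. Franceschini, Grossi
and Muthukrishnan showed that the suffixes of $K$ given ranks can be found in
$O(B+N)$ time and comparisons, where $B$ is the entropy bound of the ranks.
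We give a deterministic algorithm with the same running time that makes only
\[
  B+O(N)
\]
comparisons, against a lower bound of $B-O(N)$. We also remove two restrictions
of the earlier theorem.
\begin{itemize}
\item The selection may be made in an \emph{arbitrary set} of suffixes. In
particular, any $K$ suffixes can be sorted with $K\log K+O(N)$ comparisons in
$O(K\log K+N)$ time.
\item The ranks may arrive \emph{online}, mixed with queries for the rank of a
given suffix. The time remains optimal. The number of comparisons is $B+O(N)$ in
expectation, or $B+O(\sqrt{BN}+N)$ deterministically.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $T\equiv T[1,N]$ be a text over an unbounded ordered alphabet, ending with a
unique smallest symbol $\tend$, and write $T_i=T[i,N]$. Symbols are accessed only
through three-way comparisons, which take constant time. Everything else is
computed on a RAM with $\Theta(\log N)$-bit words. We count symbol comparisons and
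time separately, and logarithms are in base~2.

Given a set $S$ of $n$ suffixes and ranks $1\le r_1<\dots<r_K\le n$, the
\emph{suffix multi-selection} problem asks for the members of $S$ that have these
ranks in the lexicographic order of~$S$. Put $r_0=0$, $r_{K+1}=n+1$,
$\Delta_j=r_{j+1}-r_j$, and
\begin{equation}\label{eq:B}
  B=\sum_{j=0}^{K}\Delta_j\log\frac{n+1}{\Delta_j}
   =n\log n-\sum_{j=0}^{K}\Delta_j\log\Delta_j+O(\log (n+1)).
\end{equation}

\paragraph{Partial compression and indexing.}
Franceschini, Grossi and Muthukrishnan~\cite{FGM} introduced the problem, with $S$
the set of all suffixes, in order to compute part of the Burrows--Wheeler
transform, suffix array or suffix tree without building the whole. Their main
theorem finds the wanted suffixes, and the lengths of the longest common prefixes
(\emph{lcp}'s) of consecutive ones, in $\Theta(B+N)$ time and comparisons.

\paragraph{Basic questions.}
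That theorem leaves the constant in front of $B$ undetermined. Can it be~1? The
algorithm avoids rescanning by using what it has learned about the order of all
$N$ suffixes. Can we select among a few given suffixes and pay only for their
entropy? Finally, the algorithm needs all the ranks in advance. Can we explore an
index one entry at a time, at the cost we would have paid had we known the
entries beforehand?

\paragraph{Our results.}
The first theorem settles the first two questions.

\begin{theorem}\label{thm:main}
For any set $S$ of suffixes of a text of length $N$ and any ranks $r_1<\dots<r_K$,
the suffixes of these ranks in $S$, and the lcp's of consecutive ones, can be found
deterministically with $B+O(N)$ comparisons, in $O(B+N)$ time and $O(N)$ space.
Every algorithm needs $B-O(N)$ comparisons in the worst case.
\end{theorem}

For the third question we allow two kinds of queries: $\mathit{select}(r)$ returns
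the suffix of rank $r$ in $S$, and $\mathit{rank}(i)$ returns the rank of
$T_i\in S$. Each query must be answered before the next is known.

\begin{theorem}\label{thm:online}
Consider $Q$ online queries on a set of $n$ suffixes of a text of length $N$, and
define $B$ by the distinct ranks that are asked for or returned. Including all
preprocessing, the queries can be answered
\begin{enumerate}
\item[(a)] by a Las Vegas algorithm with $B+O(N)$ expected comparisons, in
$O(B+N+Q)$ expected time;
\item[(b)] deterministically with $B+O(\sqrt{Bn}+N)$ comparisons, in $O(B+N+Q)$
time.
\end{enumerate}
\end{theorem}

The leading constant is 1 in both parts. We do not know whether the term
$\sqrt{Bn}$ in (b) can be removed.

\paragraph{Related work.}
For atomic elements, Dobkin and Munro~\cite{DM} established the $\Theta(B+n)$
bound. Kaligosi, Mehlhorn, Munro and Sanders~\cite{KMMS} achieved $B+O(n)$ expected
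and $B+o(B)+O(n)$ worst-case comparisons, and Barbay et al.~\cite{BGRS} gave online
versions. For suffixes, the case $K=1$ was solved in~\cite{FM}. Arbitrary sets of
suffixes can be sorted in linear time over integer alphabets, even in small
space~\cite{GK}, but those methods do arithmetic on symbols.

If time is ignored, any algorithm for atomic elements applies to suffixes with
fewer than $N$ extra comparisons: one remembers which symbols were found
equal~\cite{Kos,GKRW}. The difficulty is to keep the time optimal. Gawrychowski,
Kociumaka, Rytter and Wale\'n~\cite{GKRW} answer $q$ lcp queries in
$O(q\log\log N+N\log^*N)$ time, and both terms are too large for our purpose.

We borrow several ideas. From~\cite{FGM} we take the plan of refining subproblems
by multi-selection on multisets and charging the overhead to $O(N)$ events; we use
none of their data structures. Our routine for multisets combines Frederickson's
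heap selection~\cite{Fre} with bulk deletion, as in the selectable heaps of
Sandlund and Zhang~\cite{SZ}, and counts the comparisons more closely. Our lcp
structure uses difference covers~\cite{BK} and the union--find recursion
of~\cite{GKRW}, on top of a new bottom layer suggested by Stallings
foldings~\cite{Sta}. Covering a text by substrings of preprocessed strings goes
back at least to~\cite{ALLS}. The pivots in Theorem~\ref{thm:online}(a) are sample
medians, as in~\cite{KMMS,BGRS}.

\paragraph{Paper organization.}
Section~\ref{sec:apps} gives the applications and the lower bound.
Section~\ref{sec:concepts} introduces the concepts and tools.
Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:details} its
components. The analysis is in Section~\ref{sec:analysis}, and the remaining
proofs are in Section~\ref{sec:proofs}.

\section{Partial Problems and Suffix Multi-Selection}\label{sec:apps}

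If $T_i$ has rank $r$ among all suffixes, then the $r$th entry of the suffix array
is $i$, and the $r$th symbol of the Burrows--Wheeler transform cyclically precedes
position $i$. The compacted trie of $K$ sorted suffixes can be built from their
lcp's in $O(K)$ time. Theorem~\ref{thm:main} therefore solves the partial problems
of~\cite{FGM} with $B+O(N)$ comparisons, and Theorem~\ref{thm:online} gives access
on demand to the transform, the suffix array and its inverse.

\begin{corollary}
Each of the following can be computed deterministically with $K\log K+O(N)$
comparisons in $O(K\log K+N)$ time:
(i)~any $K$ consecutive symbols of the Burrows--Wheeler transform, entries of the
suffix array, or leaves of the suffix tree;
(ii)~the sorted order and the compacted trie of any $K$ given suffixes.
\end{corollary}

\begin{proof}
For (i), all $\Delta_j$ except the first and the last equal~1. Since
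$x\log((N+1)/x)\le N+1$ for all $x>0$, we have
$B\le K\log(N+1)+O(N)\le K\log K+O(N)$. For (ii), take $n=K$, so that
$B=(K+1)\log(K+1)$.
\end{proof}

When the symbols of $T$ are distinct, the suffixes are ordered by their first
symbols. The information-theoretic bound of $B-O(n)$ comparisons for atomic
elements~\cite{DM,KMMS} then applies; knowing the rank of $T_N$ changes it by
$O(\log N)$. This is the lower bound in Theorem~\ref{thm:main}.

\section{Concepts, Definitions, and Main Ideas}\label{sec:concepts}

We identify a suffix with its starting position and assume that $N$ exceeds a
suitable constant. Let $\lambda=\lceil\log\log N\rceil$, let $t$ be the least power
of 4 with $t\ge\log^4N$, and let $m_0=t^2\lceil\log N\rceil^2$. Note that
$\log m_0=O(\lambda)$.

\paragraph{Standard tools.}
We use the following facts. All the algorithms are deterministic.
\begin{itemize}
\item Selection takes linear time~\cite{BFPRT}. The $k$ smallest items of a
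heap-ordered binary tree can be found in $O(k)$ time~\cite{Fre,KKZZ}.
\item On a universe of size at most $N$, with linear space and initialization,
union--find~\cite{Tar} and dynamic successor search~\cite{vEB} take $O(\lambda)$
amortized time per operation. Union--find takes $O(1)$ amortized time if only
adjacent intervals are united~\cite{GT}.
\item Lowest common ancestors under leaf insertions~\cite{CH}, and order queries
in a list under insertions~\cite{DS}, take $O(1)$ time per operation and linear
space.
\item A string of $k$ integers can be preprocessed in $O(k\log k)$ time so that the
order and the lcp of any two of its suffixes take $O(1)$ time. This uses a suffix
array~\cite{MM} and a table of range minima.
\item A string of length at least $p+p'$ with periods $p$ and $p'$ has period
$\gcd(p,p')$~\cite{FW}.
\end{itemize}

\subsection{Distances}

We call $r_1,\dots,r_K$ the \emph{wanted} ranks and put
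$\delta(r)=1+\min_{1\le j\le K}|r-r_j|$. For a suffix $i\in S$ of rank $r$, let
\[
  \delta_i=\delta(r),\qquad H_i=\log(n/\delta_i)\ge0,\qquad\text{and let }
  H=\sum_{i\in S}H_i .
\]
We regard $H_i$ as the budget of suffix $i$. If $m$ suffixes of consecutive ranks
include a wanted one, then $\delta_i\le m$ for each of them.

\begin{lemma}\label{lem:H}
$H\le B+O(n)$.
\end{lemma}

\begin{proof}
There are at most $\Delta_j$ ranks in $[r_j,r_{j+1})$, and $\delta$ takes each
value at most twice on them. They contribute at most
$\Delta_j\log\frac{n+1}{\Delta_j}+2\sum_{x=1}^{\Delta_j}\log\frac{\Delta_j}{x}$
to $H$, and the last sum is $O(\Delta_j)$.
\end{proof}

\subsection{Direct queries}

A \emph{direct query} takes two distinct suffixes and returns their order and
their lcp. The next lemma is implemented in Section~\ref{sec:direct} and proved in
Section~\ref{sec:directproof}. What matters is that its additive term is linear.

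\begin{lemma}\label{lem:direct}
Any online sequence of $q$ direct queries can be answered with $q+O(N)$
comparisons, in $O(N+q\lambda^{10})$ time and $O(N)$ space. These bounds include a
preprocessing after which two suffixes known to have lcp at least $t$ can be
ordered in $O(1)$ time, with no symbol comparison.
\end{lemma}

\subsection{Dictionary and phrases}

We keep a growing dictionary of \emph{registered} strings. Each has length at most
$t$ and consists of symbols of $T$ other than $\tend$.

We also keep a partition of $[1,N]$ into intervals called \emph{phrases}. A phrase
is either a single \emph{raw} position, or an interval with a pointer to a
substring of a registered string that equals the text on that interval. Initially
all positions are raw. Phrases are merged but never divided. A \emph{change} occurs
when a position stops being raw, or stops being the start of a phrase. There are at
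most $2N$ changes altogether, and position $N$ stays raw.

\begin{lemma}\label{lem:dict}
After $O(N)$-time initialization, the following are supported.
\begin{enumerate}
\item[(i)] A string is registered in $O(t^2\log N)$ time and $O(t^2)$ space.
\item[(ii)] The order and the lcp of two substrings of registered strings are
found in $O(1)$ time, with no symbol comparison.
\item[(iii)] For a registered string $P$, the operation $\Probe(i,P)$ finds
$\ell=\lcp(T_i,P)$ and the order of $T_i$ and $P$. It replaces the phrases contained
in $[i,i+\ell-1]$, if any, by one non-raw phrase. If it causes $c$ changes, it takes
$O(1+c)$ amortized time and makes at most $c$ comparisons of equal symbols. It makes
at most one comparison of unequal symbols, and only if position $i+\ell$ is raw.
\end{enumerate}
\end{lemma}

\subsection{Subproblems}

A \emph{subproblem} is a set $G\subseteq S$ that occupies a known interval of
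ranks. It has a \emph{depth} $d\le t$, and all its members begin with the same
string of length $d$, its \emph{prefix}. The subproblems partition $S$ and are
stored, in order, as segments of one array.

\paragraph{Status.}
A subproblem is \emph{exhausted} if it contains no wanted rank. Otherwise it is
\emph{small} if $|G|<m_0$, \emph{deep} if $|G|\ge m_0$ and $d=t$, and \emph{active}
in the remaining case. A suffix \emph{retires} when it first belongs to a
subproblem that is not active. An \emph{event} is a retirement or a change.

\paragraph{Rationale.}
To obtain the leading constant 1, a suffix may spend only one comparison each time
its subproblem is halved. This leaves nothing for finding pivots, so we find them
from the dictionary alone. We compare the symbols of a subproblem with each other
only when many of its members stand at raw positions. Each such member then retires
or changes its position, and these events pay for the overhead. Direct queries are
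reserved for small subproblems, whose members have large budgets.

\section{The Algorithm for Multi-Selection of Suffixes}\label{sec:alg}

We use a procedure \Msel{} for multi-selection in a multiset, described in
Section~\ref{sec:msel}. It partitions its input into
\begin{equation}\label{eq:parts}
  X_1<Y_1<\dots<X_k<Y_k<X_{k+1},
\end{equation}
where the $Y_j$ are the maximal sets of equal items that contain a wanted rank.
The $X_j$ may be empty.

\paragraph{Initialization stage.}
Set up the structures of Lemmas~\ref{lem:direct} and~\ref{lem:dict}. This is done
once per text. Make $S$ a subproblem of depth~0.

\paragraph{Refinement stage.}
While there is an active subproblem, apply to it a round, as defined below.

\paragraph{Finalization stage.}
Run \Msel{} on each small or deep subproblem, with whole suffixes as items. In a
small subproblem, compare them by direct queries. In a deep one, compare them in
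$O(1)$ time by Lemma~\ref{lem:direct}. Now $S$ is partitioned around the wanted
suffixes, and $K-1$ further direct queries give their lcp's.

\subsection{A round}

Let $G$ be active, with size $m$, depth $d$ and prefix $w$. The value $m$ stays
fixed throughout the round.

\paragraph{First step: splitting at a median key.}
The \emph{key} of $i\in G$ is the longest substring of $T$ that starts at $i+d$,
contains no raw position, meets at most three phrases, and has length at most
$t-d$. It may be empty. Keys are ordered lexicographically, a proper prefix being
smaller. By Lemma~\ref{lem:dict}(ii), we can find a median key $z$ in $O(m)$ time
with no symbol comparison. Register $wz$ and call $\Split(G,wz)$.

\paragraph{Second step: splitting at a periodic string.}
Suppose that the first step leaves an active subproblem $M\subseteq G$ with
$|M|>9m/10$ and a nonempty prefix $w'$. Compute the shortest period of $w'$, and
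extend $w'$ with this period to a string $P'$ of length $t$. Register $P'$ and call
$\Split(M,P')$. We count the $O(t^2)$ time for finding the period as part of the
registration.

\subsection{Splitting and branching}

In $\Split(G',P)$, the string $P$ begins with the prefix of $G'$. We call
$\Probe(i,P)$ for every $i\in G'$. If $\ell=\lcp(T_i,P)$, the \emph{signature} of
$i$ is $\ell$ when $T_i<P$, and $2|P|-\ell$ otherwise. Signatures are integers, and
they do not decrease along the lexicographic order.

Select the signatures of ranks $\lceil|G'|/3\rceil$ and $\lceil2|G'|/3\rceil$, and
partition $G'$ around these values. This gives at most two \emph{uniform} parts,
each made of all the members with one selected signature. It also gives at most
three \emph{mixed} parts, each of size at most $|G'|/3$. A mixed part keeps the
depth of $G'$. The depth of a uniform part is the common value $\ell$ of its
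members.

Then consider each active uniform part $U$, of depth $\ell$ say. If at least
$m/100$ of the positions $i+\ell$ with $i\in U$ are raw, call $\Branch(U)$.

$\Branch(U)$ runs \Msel{} on the symbols $T[i+\ell]$, $i\in U$, with the wanted
ranks of $U$. The sets $X_j$ become exhausted subproblems, and the sets $Y_j$
become subproblems of depth $\ell+1$. For each active $Y_j$, we register its common
symbol and turn every raw position $i+\ell$ with $i\in Y_j$ into a non-raw phrase.

\section{Details of the Algorithm}\label{sec:details}

\subsection{Multi-selection on multisets}\label{sec:msel}

\begin{lemma}\label{lem:msel}
Given $m$ items and a nonempty set of wanted ranks, put $\mu(r)=|Y_j|$ if rank $r$
falls in $Y_j$, and $\mu(r)=\delta(r)$ otherwise. Let
$C=\sum_{r=1}^m\log(m/\mu(r))$. The partition~\eqref{eq:parts} can be computed with
$C+O(m)$ item comparisons in $O(C+m)$ time.
\end{lemma}

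\begin{proof}
Break ties by index and build a binary min-heap in $O(m)$ time. Its shape stays
fixed, and vacated nodes hold $+\infty$. Put $f(x)=x\log(m/x)$ and $f(0)=0$. Then
\begin{equation}\label{eq:f}
  f(x+y)\le f(x)+f(y)\le f(x+y)+x+y .
\end{equation}

To remove the $x$ smallest remaining items, find them in $O(x)$ time by heap
selection. They form a subtree containing the root. Refill its nodes in postorder:
a hole receives the smaller item of its children and moves down, until it reaches a
leaf. A hole at height $h$ costs at most $h$ comparisons, and at most $m/2^h$ nodes
have height at least $h$. The refilling thus costs at most
\[
  \sum_{h\ge1}\min\{x,\,m/2^h\}\le f(x)+2x
\]
comparisons, and the removal takes $O(f(x)+x)$ time.

While a wanted rank remains, remove all items up to the next wanted rank. Find the
largest item of this batch, and the items of the batch equal to it. The equal items
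still in the heap form a subtree containing the root. Find them by a traversal and
remove them as a second batch. The two batches make up $X_j\cup Y_j$, and the first
contains $X_j$. By~\eqref{eq:f}, they cost at most
$f(|X_j|)+f(|Y_j|)+O(|X_j|+|Y_j|)$ comparisons.

The term $f(|Y_j|)$ is the contribution of $Y_j$ to $C$. Every rank $r$ in $X_j$
has $\delta(r)\le|X_j|+|Y_j|$. So, for nonempty $X_j$, the term $f(|X_j|)$ exceeds
the contribution of $X_j$ by at most $|X_j|\log(1+|Y_j|/|X_j|)=O(|Y_j|)$. The last
set $X_{k+1}$ stays in the heap and contributes a nonnegative amount to $C$.
Summing over $j$ proves the lemma.
\end{proof}

\subsection{Registering and probing}

\begin{proof}[Proof of Lemma~\ref{lem:dict}]
Keep the distinct registered symbols in a balanced search tree and in an
order-maintenance list. Keep all suffixes of registered strings in an uncompacted
trie, with a balanced search tree for the children of each node, and with lowest
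common ancestor queries. Each position of a registered string points to its symbol
in the list and to the trie node of its suffix. This gives (i) and (ii).

Keep the phrases in an interval union--find structure. $\Probe(i,P)$ walks through
the phrases from position $i$, until it finds a mismatch or exhausts $P$. A non-raw
phrase is handled by (ii), and a raw position by one symbol comparison. All visited
phrases except possibly the first and the last lie in $[i,i+\ell-1]$. The union of
the phrases in that interval spells a substring of $P$ and becomes one phrase.
Every merge is a change, and so is every raw position that matched. This
gives~(iii).
\end{proof}

\subsection{Answering direct queries}\label{sec:direct}

A \emph{capped query} on $i\ne j$ either finds the first mismatch of $T_i$ and
$T_j$, or certifies that $\lcp(T_i,T_j)\ge t$. We implement these first. We compare
$T[i+k]$ with $T[j+k]$ only when all earlier pairs are known to match. The first
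unequal comparison therefore answers the query and ends all pending calls.

For $u$ a power of 4, define the difference cover
\[
  D_u=\{x\ge1:\ x\bmod u<\sqrt u\ \text{ or }\ \sqrt u\text{ divides }x\}.
\]
It is closed under adding $u$ and, for $u\le N$, has $O(N/\sqrt u)$ elements in
$[1,N]$. For any $i,j$, the shift $k=(((i-j)\bmod\sqrt u)-i)\bmod u$ puts both $i+k$
and $j+k$ in $D_u$.

Let $s$ be the least power of 4 with $s\ge\lambda^4$. The \emph{window} at $x$ is
$T[x,\min\{x+s-1,N\}]$. Equal windows at distinct positions do not contain $\tend$,
so the procedures below never leave the text.

\subsubsection{Families and folding}

Every position is \emph{heavy} or \emph{light}. A heavy position stores a
\emph{name}, which is a position with the same window. The light positions are
partitioned into intervals called \emph{pieces}, and the pieces are grouped into
\emph{families}. A family $F$ has $|F|<s$ pieces, all of one length, and positions
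at the same offset in these pieces have equal windows. Initially there is one
family, with the single piece $[1,N]$. This structure is independent of the
phrases.

Write $x\sim y$ if $x$ and $y$ are both heavy, or lie at the same offset in pieces
of one family. This is an equivalence relation, and our operations only make it
coarser. Call a position \emph{exposed} if it is heavy or is the first of its
piece. From the definitions,
\begin{equation}\label{eq:exposed}
  \text{if $x-1\sim y-1$, then either $x\sim y$, or both $x$ and $y$ are exposed.}
\end{equation}

A family stores its length and a list of its pieces. Each piece points to its
family, and its first and last positions point to it. The last positions are kept
in a successor structure. So $x\sim y$ can be tested in $O(\lambda)$ time, and in
$O(1)$ time for exposed positions. In $O(s\lambda)$ time we can \emph{cut} a family
into two at a given offset, \emph{unite} two families of equal length, or
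\emph{delete} a family.

The procedure $\Fold(x,y)$ requires that the windows at $x$ and $y$ be equal, and
that either $x\sim y$ or both positions be exposed. While $x\not\sim y$, it performs
one of the following steps on local copies of $x$ and $y$.
\begin{enumerate}
\item[(A)] \emph{One position is heavy}, say $y$. Let $F$ be the family of $x$.
Remove the first position from every piece of $F$, and make these positions heavy,
with the name of $y$. Delete $F$ if its length is now zero. Compare $T[x+s]$ with
$T[y+s]$, and add 1 to $x$ and $y$.
\item[(B)] \emph{Both are light}. Then they begin pieces of two different
families. Let $\ell$ be the smaller of the two lengths. Compare $T[x+s+k]$ with
$T[y+s+k]$ for $k=0,\dots,\ell-1$. At a mismatch, stop comparing, set $\ell=k+1$,
and complete this step before ending the query.

The windows at offsets $0,\dots,\ell-1$ are now known to agree. Cut each of the two
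families after $\ell$ positions, if it is longer, and unite the two left parts. If
the union has at least $s$ pieces, delete it and make its positions heavy, using
the positions of one of its pieces as names. Add $\ell$ to $x$ and $y$.
\end{enumerate}
After a step without a mismatch, $x$ and $y$ are exposed and have equal windows.
When \Fold{} returns, its original arguments are related by~$\sim$.

\subsubsection{Capped queries}

The procedure $\Window(x,y)$ verifies that the windows at $x$ and $y$ are equal,
and leaves $x\sim y$. It requires that the preceding $s$ symbols match and that
$x-s\sim y-s$. It uses a union--find structure on the names, in which names in one
set have equal windows.
\begin{enumerate}
\item If $x\sim y$ and both are light, return.
\item If both are heavy, look up their names. If these lie in different sets,
compare the windows symbol by symbol and unite the sets.
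\item If $x\not\sim y$, compare the windows symbol by symbol. Then call
$\Fold(x-k,y-k)$ for $k=s-1,\dots,0$. The requirements of these calls hold
by~\eqref{eq:exposed} and induction.
\end{enumerate}

For $0\le h\le\log(t/s)$, keep a union--find structure $\mathcal U_h$ on
$D_s\cap[1,N]$. Its invariant is as follows: if $x\ne y$ are in one set, then the
substrings of length $2^hs$ at $x$ and $y$ are equal, and
$x+(2^h-1)s\sim y+(2^h-1)s$.

The procedure $\Match(h,x,y)$, for $x,y\in D_s$, has the same requirements as
\Window. It returns at once if $x$ and $y$ are in one set of $\mathcal U_h$.
Otherwise, if $h=0$, it calls $\Window(x,y)$. If $h>0$, it calls $\Match(h-1,x,y)$
and then $\Match(h-1,x+2^{h-1}s,y+2^{h-1}s)$. In both cases it then unites the sets
of $x$ and $y$ in $\mathcal U_h$. This preserves the invariant, which in turn
supplies the requirements of the second recursive call.

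To answer a capped query on $i,j$, find $k<s$ such that $x=i+k$ and $y=j+k$ lie in
$D_s$. Compare the first $k+s$ symbols of $T_i$ and $T_j$. Expose $x$ and $y$ by at
most two cuts, and call $\Fold(x,y)$. Finally call $\Match(\log(t/s),x+s,y+s)$. If
no mismatch is found, the lcp is at least $t$.

\subsubsection{Long common prefixes}

In the preprocessing, mergesort the \emph{blocks} $T[x,\min\{x+t-1,N\}]$ for
$x\in D_t\cap[1,N]$, using capped queries. Number the distinct blocks in increasing
order. For each residue class of $D_t$ modulo $t$, list the numbers of its blocks
in text order. Each list ends with a number that occurs nowhere else, because its
last block contains $\tend$. Concatenate the lists, and preprocess this integer
string for suffix order and lcp queries.

If $\lcp(T_i,T_j)\ge t$, a shift by some $k<t$ moves $i$ and $j$ into $D_t$. The
integer string then gives, in $O(1)$ time, the order of the two suffixes and the
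number of further blocks they share.

A direct query begins with a capped query. If that finds no mismatch, we shift,
skip the shared blocks, and find the mismatch by a second capped query.

\section{Correctness and Analysis}\label{sec:analysis}

\Split{} and \Branch{} divide a subproblem into sets of consecutive ranks and
assign them valid depths. Hence the output is correct, provided that the
refinement stage ends. This will follow from Lemma~\ref{lem:round}.

For $i\in S$, let $\mu_i$ be the size of its current subproblem if that contains a
wanted rank, and let $\mu_i=\delta_i$ otherwise. Then $\mu_i$ starts at $n$, never
increases, and equals $\delta_i$ after the finalization stage. The \emph{gain} of a
part of the computation is the decrease it causes in $\sum_i\log\mu_i$. The total
gain is $H$.

The distance to the wanted ranks inside a subproblem is at least the distance to
all wanted ranks. So, by Lemma~\ref{lem:msel}, a call to \Msel{} on $m$ suffixes
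with gain $g$ makes at most $g+O(m)$ item comparisons and takes $O(g+m)$ time.

Call a round on $m$ suffixes \emph{quiet} if it has fewer than $m/100$ events.
\emph{A quiet round does not call \Branch.} Indeed, in $\Branch(U)$ the positions
$i+\ell$ are distinct, and each member $i$ for which $i+\ell$ is raw either retires
or changes that position.

\begin{lemma}\label{lem:balance}
Every subproblem left by a quiet round on $m$ suffixes has size at most $9m/10$.
\end{lemma}

\begin{proof}
Suppose that a resulting subproblem $M'$ is larger. Since few suffixes retire,
$M'$ is active. It is contained in an active uniform part $M$ of the first \Split.
Let $d'<t$ be the depth of $M$, and let $w'$ be its prefix.

\emph{Any two members of $M'$ are more than $d'/2$ apart.} This is clear if
$d'=0$. Otherwise the second step was executed, and $M'$ is one of its uniform
parts. All members of $M'$ therefore have the same lcp $\ell<t$ with $P'$. Suppose
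that $i$ and $i+a$ are members, with $0<a\le d'/2$. Then $a$ is a period of $w'$,
and by the periodicity lemma it is a multiple of the shortest period. Since
$T_i=w'[1,a]\,T_{i+a}$, we get $\lcp(T_i,P')=\min\{t,a+\ell\}>\ell$, a
contradiction. Consequently, every position lies in at most two of the intervals
$[i,i+d']$ with $i\in M'$.

\emph{Many of these intervals contain a change.} The members of $M$ have the same
signature with respect to $wz$. Those of their keys that are longer than $d'-d$ are
thus all strictly smaller than $z$, or all strictly larger. As $z$ is a median,
there are at most $m/2$ such keys. So more than $0.4m$ members of $M'$ have keys of
length at most $d'-d$. Discard those for which $i+d'$ is raw after the probes of
the first \Split. Since $\Branch(M)$ was not called, more than $0.39m$ members
remain.

Let $i$ be one of them. Its key is shorter than $t-d$, so at the start of the round
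one of two cases held.
\begin{itemize}
\item The key was followed by a raw position $x\le i+d'$. If $x<i+d'$, then $x$ is
not raw after $\Probe(i,wz)$. If $x=i+d'$, then $x$ is not raw after the probes,
since $i$ was not discarded. In either case $x$ changed.
\item The key reached the end of its third phrase. Then its second and third
phrases lay in $[i,i+d'-1]$. Consider their two starting positions and the position
that follows the third phrase. Either one of these changed before $\Probe(i,wz)$,
or that probe merged the two phrases.
\end{itemize}
Thus more than $0.39m$ of the intervals contain a change, and the round has more
than $0.19m$ events. This contradicts its being quiet.
\end{proof}

\begin{lemma}\label{lem:round}
A round on $m$ suffixes with gain $g$ and $e$ events satisfies $m=O(g+e)$. Apart
from registrations, it makes at most $g+O(e)$ comparisons and takes $O(g+e)$ time.
\end{lemma}

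\begin{proof}
The probes make at most $e$ equal and $2m$ unequal comparisons, and the calls to
\Branch{} make at most $g+O(m)$ comparisons. The time is $O(m+e+g)$. This proves
the lemma if $e\ge m/100$.

Suppose now that the round is quiet, so that only the probes compare symbols.
Consider a uniform part of either \Split, of depth $\ell$. If it is not active, it
has fewer than $m/100$ members, since they all retire. If it is active, fewer than
$m/100$ of its positions $i+\ell$ are raw after the probes, and fewer than $m/100$
of them changed during the probes. In both cases, by Lemma~\ref{lem:dict}(iii), its
members made fewer than $m/50$ unequal comparisons in that \Split. There are at
most four uniform parts, so they account for at most $0.08m$ unequal comparisons.

Let $u$ be the number of suffixes placed in mixed parts. A mixed part is not split
again in the same round. The number of comparisons is therefore at most
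$e+u+0.08m$.

By Lemma~\ref{lem:balance}, a suffix that does not retire contributes at least
$\log(10/9)>0.15$ to the gain. If it is in a mixed part, it contributes at least
$\log3>1.15$. Hence
\[
  g\ \ge\ 0.15(m-e)+(u-e)\ \ge\ 0.1m+u-e .
\]
So $m=O(g+e)$, and there are at most $g+2e$ comparisons.
\end{proof}

The total gain and the number of events are bounded, so the refinement stage ends.
Nothing above depends on the state of the dictionary and the phrases when the
algorithm starts. We can therefore run it many times on the same text and keep
these structures between runs.

\begin{lemma}\label{lem:run}
Exclude the setup done once per text, and count each direct query as one comparison
and one unit of time. Then a run on $n$ suffixes that causes $c$ changes makes at
most $H+O(n+c)$ comparisons and takes $O(H+n+c)$ time. It makes $O(\lambda n_0)$
direct queries, where $n_0$ is the number of suffixes with $\delta_i<m_0$.
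\end{lemma}

\begin{proof}
There are at most $n+c$ events. Summing Lemma~\ref{lem:round} over the rounds and
adding the final calls to \Msel{} gives the first two bounds, apart from
registrations. A round on $m\ge m_0$ suffixes makes $O(m/m_0)$ registrations, which
cost $O(m/\log N)$ time. The sizes of the rounds sum to $O(H+n+c)$, and
$H\le n\log N$. So all registrations cost $O(n+c)$ time and comparisons.

A small subproblem of size $m$ uses $O(m\log m_0)=O(m\lambda)$ direct queries, and
its members have $\delta_i\le m<m_0$. The lcp's use fewer than $K\le n_0$ more.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:direct}}\label{sec:directproof}

We first show that $q$ capped queries take $O(N+q\lambda^9)$ time.

\paragraph{Number of family operations.}
Let $\Psi=\sum_F(s-|F|)$, summed over the families. Every term is positive, and
initially $\Psi=s-1$. A cut raises $\Psi$ by less than $s$, and no other operation
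on families raises it.

A step (B) without a mismatch lowers $\Psi$ by at least~1. Indeed, the longer
family is shortened or disappears, and the other one gains pieces or is deleted.
Outside such steps a query makes at most four cuts, two at its start and two at a
mismatch. A deletion in step (A) also lowers $\Psi$. Hence there are $O((q+1)s)$
steps (B) and deletions in total.

Consider a call to \Fold{} that makes at least one step and meets no mismatch. We
claim that its last step is a step (B) or deletes a family. Otherwise it is a step
(A) on some $x,y$, with $y$ heavy, after which $F$ survives and $x+1\sim y+1$. Then
$y+1$, like $x+1$, begins a piece of $F$. So $y$ belonged to that piece before the
step, although it was heavy. This proves the claim.

Thus only $O((q+1)s)$ calls to \Fold{} make a step. Every execution of case~3 of
\Window{} contains such a call or ends the query, so the same bound holds for these
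executions. At $O(s\lambda)$ time each, these executions, the family operations and
the beginnings of the queries cost $O((q+1)s^2\lambda)=O(N+q\lambda^9)$, apart from
the scanning inside \Fold.

\paragraph{Scanning.}
Each position becomes heavy at most once. This pays for the steps (A) and for
assigning names in steps (B). The sum of the lengths of the families starts at $N$
and never increases, and a step (B) with $\ell$ comparisons lowers it by at least
$\ell$. So the rest of the work in \Fold{} takes $O(N)$ time.

When $\ell$ names are created, at least $s\ell$ positions become heavy. Hence there
are at most $N/s$ names. A comparison of windows in case~2 of \Window{} unites two
sets of names or ends the query. These comparisons cost $O(N+qs)$ in total.

\paragraph{Calls to \Match.}
The $O(\lambda)$ structures $\mathcal U_h$ have $O(N\lambda/\sqrt s)=O(N/\lambda)$
elements in all. This bounds the number of calls that end with a union. At most
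$O(\lambda)$ calls per query are ended by a mismatch. Every other call returns at
once, and is the top call of a query or a child of a call already counted. So there
are $O(N/\lambda+q\lambda)$ calls. Each takes $O(\lambda)$ time beyond the work
counted above. This proves the bound for capped queries.

\paragraph{Direct queries.}
There are $O(N/\log^2N)$ blocks, so sorting them takes $O(N/\log N)$ capped queries.
The whole preprocessing takes $O(N)$ time and space. Thus $q$ direct queries take
$O(N+q\lambda^9)$ time, and each makes exactly one unequal comparison.

It remains to bound the equal comparisons. As long as $q\le N/\lambda^9$, the total
time is $O(N)$, and hence so is the number of comparisons. Once $q$ exceeds this
value, we start a union--find structure on the positions that records which symbols
were found equal. We skip every comparison between positions in one set. From then
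on there are fewer than $N$ equal comparisons. The time grows by a factor
$O(\lambda)$, to $O((N+q\lambda^9)\lambda)=O(q\lambda^{10})$. All the structures use
$O(N)$ space. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Apply Lemma~\ref{lem:run} with $c\le2N$. By Lemmas~\ref{lem:H}
and~\ref{lem:direct}, there are at most $B+O(N)$ comparisons, and the time is
$O(B+N+n_0\lambda^{11})$.

If $n<\sqrt N$, the last term is $O(N)$. Otherwise each of the $n_0$ suffixes with
$\delta_i<m_0$ has $H_i\ge\frac12\log N-\log m_0=\Omega(\log N)$, so
$n_0\lambda^{11}=O(H)$. The registrations take $O(N)$ time in total, so the
dictionary, like the other structures, fits in $O(N)$ space. The lower bound was
given in Section~\ref{sec:apps}. \qed

\subsection{Proof of Theorem~\ref{thm:online}}

We keep $S$ partitioned into \emph{classes} of consecutive ranks, starting from one
class. Two arrays give the class of each rank and of each suffix. A query refines
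the class of its argument until that class is a singleton. The structures of
Lemmas~\ref{lem:direct} and~\ref{lem:dict} are shared by all refinements, so their
setup and all changes cost $O(N)$ in total.

Define $\delta_i$, $H_i$ and $H$ by the ranks involved in the $Q$ queries. A class
of size $m$ is refined only if it contains such a rank, and then $\delta_i\le m$
for all its members.

\paragraph{Part (a).}
To refine a class of size $m\ge2$, draw $\lceil\sqrt m\rceil$ members independently
and uniformly. Find their median, the \emph{pivot}, with $O(\sqrt m)$ direct
queries, and partition the class around it.

If $m<m_0$, partition by direct queries. Otherwise, register the longest prefix $P$
of the pivot that has length at most $t$ and avoids $\tend$, and probe every other
member with $P$. A mismatch decides the order. If a member begins with $P$, then
either $|P|=t$ and Lemma~\ref{lem:direct} decides the order in $O(1)$ time, or the
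pivot is $P\tend$ and the member is larger. Apart from changes and the
registration, the refinement costs $1+O(m^{-1/2})$ comparisons or direct queries
per member. We charge this amount to each member.

The answers do not depend on the random choices, so we may regard the queries as
fixed. Fix a suffix $i$ and put
\[
  \varphi(x)=\log(x/\delta_i)+a\,(2-x^{-1/4})\qquad(x\ge1),
\]
where $a\ge2$ is a large constant. This function is increasing and concave. We
claim that, starting from a class of size $m\ge\delta_i$, the expected total charge
to $i$ is at most $\varphi(m)$.

Let $\rho$ be the size of the larger side of the partition, so $m/4\le\rho<m$. By
Hoeffding's inequality, $\Pr[\rho\ge m/2+x]\le2\exp(-2x^2/m^{3/2})$. Hence
$\mathbb E\rho\le m/2+O(m^{3/4})$, which is at most $2m/3$ once $m$ exceeds an
absolute constant. Up to that constant the claim holds because $\varphi(m)\ge a$.

For larger $m$ we use induction. Given the partition, the expected later charge to
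$i$ is at most $\varphi(\rho)$. If the new class of $i$ has size at least
$\delta_i$, this follows from the induction hypothesis. Otherwise the later charge
is zero, while $\varphi(\rho)\ge a-2\ge0$. By Jensen's inequality,
\[
  \varphi(m)-\mathbb E\,\varphi(\rho)\ \ge\ \varphi(m)-\varphi(\mathbb E\rho)
  \ \ge\ 1-O(m^{-1/4})+a\bigl((3/2)^{1/4}-1\bigr)m^{-1/4}.
\]
For large enough $a$ this covers the current charge, which proves the claim.

The expected total charge is thus at most $H+O(n)\le B+O(n)$. A registration costs
$O(m/\log N)$, so all of them cost $O(n)$ in expectation. For $m\ge m_0$, the direct
queries on the sample take $O(\sqrt m\,\lambda^{10})=O(m)$ time. Refinements of
smaller classes involve only suffixes with $\delta_i<m_0$. By the claim, they use
$O(\lambda)$ expected direct queries per such suffix. Their expected time is
$O(H+N)$, as in Section~\ref{sec:mainproof}.

\paragraph{Part (b).}
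Every class that is not a singleton has a \emph{level} $j$ and at most $n/2^{j^2}$
members. The initial class has level~0. To refine a class of level $j$ and size
$m$, let $u=\lceil n/2^{(j+1)^2}\rceil$. If $m<u$, just raise its level by one.
Otherwise run the algorithm of Section~\ref{sec:alg} on the class, with ranks
$u,2u,\dots,\lfloor m/u\rfloor u$. The selected suffixes become singletons. The
gaps around them have fewer than $u$ members and become classes of level $j+1$.

Since $m/u\le2^{2j+1}$, the quantity~\eqref{eq:B} for this run is at most
$(2j+1)m+O(m)$. By Lemmas~\ref{lem:H} and~\ref{lem:run}, the run costs each member
$2j+1+O(1)$ comparisons and proportional time, apart from changes and the time of
direct queries. Suffix $i$ takes part at level $j$ only if $\delta_i\le n/2^{j^2}$,
that is, only if $j\le\sqrt{H_i}$. Its total cost is at most
\[
  \sum_{0\le j\le\sqrt{H_i}}\bigl(2j+1+O(1)\bigr)\ \le\ H_i+O\bigl(\sqrt{H_i}+1\bigr).
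\]
By the Cauchy--Schwarz inequality, the sum over $i$ is at most
$H+O(\sqrt{Hn}+n)\le B+O(\sqrt{Bn}+n)$.

It remains to bound the time of the direct queries. A run at level
$j\le\sqrt{\log N}$ selects at most $2^{2j+1}$ ranks. By Lemma~\ref{lem:run}, its
direct queries account for $O(\lambda^{11}\min\{m,4^jm_0\})$ time. This is $O(m)$
if $m\ge N^{1/4}$. In classes smaller than $N^{1/4}$, a suffix $i$ pays
$O(\lambda^{11})$ at each of $O(\sqrt{\log N})$ levels, and hence $O(\log N)$ in
all. If $n\ge\sqrt N$, this is $O(H_i)$, because $\delta_i<N^{1/4}$. If $n<\sqrt N$,
it sums to $O(N)$. \qed

\section{Conclusions}

Multi-selection among any set of suffixes can be done within $O(N)$ comparisons of
the information-theoretic bound, deterministically and in optimal time. With
randomization the same holds when the ranks arrive online. For deterministic online
algorithms we obtained the optimal time and the optimal leading constant, but not
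an additive term of $O(N)$. Whether that term is achievable remains open.

\end{document}
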